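\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\cl{{\mathcal L}}
\def\cg{{\mathcal G}}
\def\CC{\mathbb{C}}
\def\NN{\mathbb{N}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\eps{\epsilon}

\begin{document}

\title{A jump in the Gromov width of complements of Lagrangian tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cl$ be the union of the product Lagrangian tori in $\CC^2$ whose two factors enclose integer areas. We show that the Gromov width of $B(R)\setminus\cl$ is $4$ whenever $5<R\le 7$. Together with work of Hind this determines the width for all $R\le 7$, and shows that it jumps from $3$ to $4$ at $R=5$. For general $R$ we obtain the upper bound $4\lceil R/7\rceil$.
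\end{abstract}

\maketitle

\section{Introduction}

A Lagrangian has no volume, yet removing it can lower the Gromov width of a symplectic manifold. Biran \cite{biran} discovered this and called such Lagrangians barriers. Lazzarini, Marco and Sauzin \cite{lms} asked how strong a barrier is formed by the invariant tori of a nearly integrable system, since a wandering domain has to avoid all of them. We study a model for this problem introduced by Hind \cite{hind}.

Give $\CC^2$ coordinates $(z,w)$ and its standard symplectic form, and put
$$B(a)=\{\pi|z|^2+\pi|w|^2<a\},\qquad L(k,l)=\{\pi|z|^2=k,\ \pi|w|^2=l\}.$$
The Gromov width $c_G(U)$ is the supremum of those $a$ for which $B(a)$ embeds symplectically in $U$. Let $\cl$ be the union of the tori $L(k,l)$ with $k,l\in\NN$, and write $c(R)=c_G(B(R)\setminus\cl)$.

Hind computed $c(R)$ for $R\le5$ and for $R=6$. Between the values $c(5)=3$ and $c(6)=4$ he proved $R-2\le c(R)\le4$. He left open whether $c$ is continuous, and asked whether it remains equal to $4$ beyond $R=6$. We close the gap and extend the range.

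\begin{theorem}\label{main}
For $R\le7$ we have
$$
c_G(B(R)\setminus\cl)=
\left\{
\begin{array}{ll}
R & R\le2;\\[0.2em]
2 & 2<R\le3;\\[0.2em]
R-1 & 3<R\le4;\\[0.2em]
3 & 4<R\le5;\\[0.2em]
4 & 5<R\le7.
\end{array}
\right.
$$
In particular the width is discontinuous at $R=5$.
\end{theorem}

The first four lines are from \cite{hind}, and the last is our result. The obstruction behind it also gives information for larger balls.

\begin{theorem}\label{large}
We have $c(8)\le5$, and $c(R)\le4\lceil R/7\rceil$ for every $R$.
\end{theorem}

For comparison, the general bound in \cite{hind} is $\min(2\lceil R/3\rceil,R-\lfloor R/3\rfloor)$, which gives $c(7)\le5$ and $c(8)\le6$. Rescaling the obstruction found there at $R=5$ gives $3\lceil R/5\rceil$. Thus the bound on $\limsup c(R)/R$ drops from $3/5$ to $4/7$. We do not determine $c_G(\CC^2\setminus\cl)$. It remains unknown whether this width equals $4$, and even whether it is finite.

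The lower bound in Theorem \ref{main} rests on the observation that $L(1,2)$ can be moved past $L(2,2)$ as soon as $R>5$. The neighboring tori are kept out of the way by small perturbations, which develop a device from the constructions of Hind and Kerman \cite{hk} and of Hind \cite{hind}. See \cite{hk2} for a related displacement result.

The upper bound comes from the three tori $L(2,2)$, $L(2,3)$ and $L(3,2)$. As in \cite{hind,hk,boustany}, we begin with the foliations of Dimitroglou Rizell, Goodman and Ivrii \cite{dgi}. Those arguments then force two tori to intersect. To handle three, we instead apply a quasimorphism to the holonomy of the foliation. Relating fibrations over surfaces to products of conjugacy classes is an idea of Entov \cite{entov}, and spectral invariants were applied to Lagrangian packing, in a different way, by Polterovich and Shelukhin \cite{ps}.

\section{Constructions}

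This section proves the lower bound in the last line of Theorem \ref{main}.

\begin{proposition}\label{con}
Let $R>5$ and $a<4$. Then $B(a)$ embeds symplectically in $B(R)\setminus\cl$.
\end{proposition}

We may assume $R<6$, so that $B(R)$ contains ten integral tori. Let $D(r)\subset\CC$ be the open round disk of area $r$ about the origin, with closure $\overline D(r)$ and boundary $C(r)$.

Suppose for a moment that $L(1,2)$ and $L(2,2)$ were the only tori. Move the $w$-circle of $L(1,2)$ into $D(4+\eps)\setminus\overline D(2)$. The $z$-circle of $L(2,2)$ is then free to move into $D(3+\eps)\setminus\overline D(1)$. Both moves take place in $B(5+\eps)$. Now undo the first move, and then undo the second while carrying both tori along. This restores $L(2,2)$ and leaves $L(1,2)$ outside $B(4)$. The tori $L(1,3)$, $L(1,4)$ and $L(3,2)$ are in the way, and in each case the area available for avoiding them is exactly the area required. The two lemmas below supply the missing margin.

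We use polar coordinates $r=\pi|z|^2$, $\theta\in\RR/\ZZ$, with subscript $1$ in the $z$-plane and $2$ in the $w$-plane. The flow $\phi_h^t$ of a function $h$ is given by $\dot r=\partial_\theta h$, $\dot\theta=-\partial_rh$, and $\phi_h=\phi_h^1$. The time $1$ map of a product $\chi(w)h(z)$ is
\begin{equation}\label{product}
(z,w)\mapsto\big(\phi_h^{\chi(w)}(z),\ \phi_\chi^{h(z)}(w)\big).
\end{equation}
A curve is an embedded circle, and its area is the area it encloses. A set \emph{lies over} $Q\subset\CC$ if its projection to the $w$-plane is contained in $Q$.

Two standard facts will be used without comment. If several tori move by Hamiltonian isotopies, staying disjoint and inside an open set, then their motion is induced by one Hamiltonian isotopy with compact support in that set. By Moser's theorem, two smoothly isotopic systems of curves in a planar domain are Hamiltonian isotopic if they cut out regions of equal areas, and the same holds for arcs with fixed ends.

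\begin{lemma}\label{push}
Fix an angle $\theta_*$ and numbers $0<\eps<p<q\le p+2$. For small $\delta>0$ the slit annulus
$$\Delta=\{p<r<q+\delta,\ |\theta-\theta_*|>\delta/100\}$$
has area greater than $q-p+\frac9{10}\delta$, and there is a function $h$ with $|h|\le\delta$, supported in $\{p-\eps<r<q+\eps\}$, such that for $0\le t\le1$
\begin{enumerate}
\item $\phi_h^{-t}$ acts on $\Delta$ by $(r,\theta)\mapsto(r-t\delta,\theta)$;
\item $\phi_h^t(C(q))\subset\{r\ge q\}\cup\{r>p-\eps,\ |\theta-\theta_*|<\eps\}$.
\end{enumerate}
In particular $\phi_h(C(q))$ encloses $\Delta$.
\end{lemma}

\begin{proof}
The area is $(q-p+\delta)(1-\delta/50)$. Take $h=f(r)G(\theta)$, where $f$ is a fixed cut-off equal to $1$ on $[p-\eps/2,q+\eps/2]$, and $G$ satisfies $|G|\le\delta$ and $G'=\delta$ for $|\theta-\theta_*|\ge\delta/100$. This gives (1), and shows that points of $C(q)$ outside the slit move radially outwards. The remaining points stay near the angle $\theta_*$, because $|\dot\theta|\le\delta\max|f'|$.
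\end{proof}

A \emph{box of thickness $\eta$ on $C(l)$} is a set $\{|r-l|\le\eta,\ \theta\in I\}$ with $I$ a closed arc. The next lemma lets the $z$-circle of a torus alternate between two positions.

\begin{lemma}\label{switch}
Let $Q_0,Q_1$ be disjoint boxes of thickness $\eta$ on $C(l)$ in the $w$-plane. There is a $\delta>0$, depending only on the boxes, with the following property. For any curve $\Gamma$ and any compactly supported $h(z)$ with $|h|\le\delta$, there is a Hamiltonian isotopy of tori $T_s$, $0\le s\le3$, with $T_0=T_3=\Gamma\times C(l)$, such that every $(z,w)\in T_s$ satisfies:
\begin{enumerate}
\item $|r_2-l|<\eta$, and $z\in\phi_h^t(\Gamma)$ for some $t\in[0,1]$;
\item if $r_2=l$ then $z\in\Gamma$;
\item $z\in\phi_h(\Gamma)$ if $s=1$ and $w\notin Q_0$, or if $s=2$ and $w\notin Q_1$, or if $1\le s\le2$ and $w\notin Q_0\cup Q_1$;
\item if $s\ge2$ then $w\in\overline D(l)\cup Q_1$.
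\end{enumerate}
\end{lemma}

\begin{proof}
For functions $g,\chi$ of $\theta_2$, with $g$ of mean zero and $0\le\chi\le1$, set
$$T(g,\chi)=\big\{\big(\phi_h^{\chi(\theta_2)}(z),\ l+g(\theta_2)+\chi'(\theta_2)h(z),\ \theta_2\big)\ \big|\ z\in\Gamma,\ \theta_2\in\RR/\ZZ\big\}$$
in coordinates $(z,r_2,\theta_2)$. By \eqref{product} a path of pairs $(g,\chi)$ gives a Hamiltonian isotopy.

Let $I_i$ be the arc defining $Q_i$. Choose $g_i$ of mean zero, with $|g_i|<\eta/2$, negative outside a compact subset of the interior of $I_i$. Choose $\chi_i$ supported in $\{g_i<0\}$ and equal to $1$ outside $I_i$. Follow the piecewise linear path through
$$(0,0),\ (g_0,0),\ (g_0,\chi_0),\ (g_0,\chi_0\chi_1),\ (g_1,\chi_0\chi_1),\ (g_1,\chi_1),\ (g_1,0),\ (0,0),$$
reaching $(g_0,\chi_0)$ at $s=1$ and $(g_1,\chi_1)$ at $s=2$. There is an $m\in(0,\eta/2)$ such that $g\le-m$ on the support of $\chi$ along the whole path. Choose $\delta$ so that $\delta|\chi'|<m$ throughout. Then $r_2<l$ wherever $\chi\ne0$, which gives (2). The other properties follow from the formula.
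\end{proof}

We will extract first $L(2,1)$ and then $L(1,2)$, so the second extraction must avoid the result of the first. Call a compact set $O\subset B(R)$ \emph{admissible} if $O\subset\{r_1>\frac32\}$ and
$$O\cap\{r_2=3\}\subset\{r_1>2\},\qquad O\cap\{r_2=2\}\subset\{r_1<2,\ \theta_1\ne0\}.$$
The \emph{mirror image} of a set is its image under $(z,w)\mapsto(w,z)$.

\begin{proposition}\label{extract}
Let $O$ be admissible and disjoint from $\cl$, and let $\eps>0$. There is a compactly supported Hamiltonian diffeomorphism of $B(R)\setminus O$ which preserves every integral torus other than $L(1,2)$, and maps $L(1,2)$ to a torus
$$K\subset\{r_1>2-\eps,\ |r_2-2|<\eps\}$$
whose mirror image is admissible.
\end{proposition}

\begin{proof}
We may assume $\eps<(R-5)/100$. All moves will take place in the following subsets of $B(R)$:
\begin{align*}
A_1&=\{r_1\le1+\eps,\ r_2\le4+\eps\},\\
A_2&=\{r_1\le3+2\eps,\ |r_2-2|\le\eps\},\\
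A_3&=\{r_1\le2+\eps,\ |r_2-3|\le\eps\}.
\end{align*}
After decreasing $\eps$, the set $O$ misses $A_1\cup A_3$, and the projection $O'$ of $O\cap A_2$ to the $z$-plane lies in $\{\frac32<r_1<2-\eps,\ |\theta_1|>2\eps\}$. The tori $L(2,1)$, $L(3,1)$, $L(4,1)$ and $L(2,3)$ will never move. The first three miss all the $A_i$, and the last meets only $A_3$. The choices below must be made in the order given.

\medskip
{\bf 1. Clearing $L(1,3)$.}
\medskip

Fix disjoint boxes $Q_0,Q_1$ of thickness $\eps$ on $C(3)$, inside $\{|\theta_2|>\frac14\}$. Apply Lemma \ref{push} in the $z$-plane with $(p,q)=(1,2)$, and with $\delta$ small enough for Lemma \ref{switch} and these boxes. Call the result $h_1,\Delta_1$. Choose a curve $\Gamma'\subset\Delta_1$ of area $1$. It misses $\overline D(1+\eta)$ for some $\eta\in(0,\eps)$, and $\Gamma=\phi_{h_1}^{-1}(\Gamma')$ lies in $D(2)$.

We can move $L(1,3)$ inside $D(2)\times C(3)$ to $\Gamma\times C(3)$, and from there along the tori $T_s$ of Lemma \ref{switch}. These lie in $A_3$, and they miss $L(2,3)$ by property (2). By property (3),
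\begin{equation}\label{clear}
T_s\cap\{r_1\le1+\eta\}\ \text{ lies over }\
\begin{cases}
Q_0 & s=1,\\
Q_0\cup Q_1 & 1\le s\le2,\\
Q_1 & s=2.
\end{cases}
\end{equation}

\medskip
{\bf 2. Curves in the $w$-plane.}
\medskip

Put $\kappa=\eps/10$ and define two curves of area $2$ by
$$\beta=\{r_2=2-\kappa\cos2\pi\theta_2\},\qquad\gamma=\{r_2=2+g(\theta_2)\}.$$
Here $g$ has mean zero, $-2\kappa\le g\le7\kappa$, $g(0)>0$, and $g=-2\kappa$ for $|\theta_2|\ge\frac18$.

Let $P_0,P_1$ be the boxes of thickness $\eta$ on $C(1)$ in the $z$-plane given by $|\theta_1-\frac12|\le\eps$ and $|\theta_1|\le\eps$ respectively. Apply Lemma \ref{push} in the $w$-plane with $(p,q)=(2,4)$, $\theta_*=0$ and $\kappa/2$ in place of $\eps$. Take $\delta=\delta_2$ small enough for the mirror image of Lemma \ref{switch} and the boxes $P_0,P_1$. Call the result $h_2,\Delta_2$.

Let $U\subset\{|r_2-2|<\kappa,\ |\theta_2|>\frac18\}$ be the union of two small boxes centered at the two points of $\beta\cap C(2)$, of total area less than $\delta_2/2$. It lies outside $\gamma$. By Lemma \ref{push}(2),
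\begin{equation}\label{finger}
\phi_{h_2}^t(C(4))\ \text{ misses }\ \beta\cup U\cup Q_1\qquad\text{for }0\le t\le1.
\end{equation}
The disk $\Delta_2\setminus U$ has area greater than $2$, so it contains a curve $\gamma^*$ of area $2$ enclosing $Q_1$. Inside $\gamma^*$ choose a curve $\alpha^*$ of area $1$ bounding a disk disjoint from $Q_1$.

There is a Hamiltonian isotopy of triples of disjoint curves in $D(4+\eps)\setminus U$,
\begin{equation}\label{triple}
\big(C(1),\gamma,C(4)\big)\ \rightsquigarrow\ \big(\alpha^*,\gamma^*,\phi_{h_2}(C(4))\big),
\end{equation}
whose first half avoids $Q_0$ and whose second half avoids $Q_1$. For the first half, move only $\gamma$, in $D(4)\setminus(\overline D(1)\cup U\cup Q_0)$, until it encloses $Q_1$. Now consider the resulting triple and the target triple in $D(4+\eps)\setminus(U\cup Q_1)$. In both, the third curve is parallel to the outer boundary, the second is parallel to $\partial Q_1$, and the first is contractible and lies inside the second. Their areas agree, so the second half exists as well.

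\medskip
{\bf 3. Deforming $L(3,2)$.}
\medskip

Let $Z_0=C(2)\cup(\gamma\cap\{r_2\ge2\})$. Let $Z_1$ consist of $\overline{\beta\setminus U}$ together with the points of $\gamma$ on or inside $\beta$. These compact sets are disjoint. Choose a compactly supported $\chi:\CC\to[0,1]$ equal to $0$ near $Z_0$ and to $1$ near $Z_1$.

Apply Lemma \ref{push} in the $z$-plane with $(p,q)=(2,3)$, $\theta_*=\frac12$ and $\delta=\delta_3<\eta$, obtaining $h_3,\Delta_3$. Let $\Theta^t$ be the flow of $\chi(w)h_3(z)$. For $|t|\le1$ it moves the $w$ coordinate by $O(\delta_3)$, and we take $\delta_3$ small compared with all previous choices.

Move $L(3,2)$ to $C(3)\times\beta$, and then by $\Theta^t$ to $M=\Theta^1(C(3)\times\beta)$. This takes place in $A_2\cap\{r_1>2-\eps\}$. It avoids $L(2,2)$, which is fixed by $\Theta^t$. With $\Omega=\phi_{h_3}(D(3))$, formula \eqref{product} gives
\begin{equation}\label{M}
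M\subset(\partial\Omega\times\beta)\cup(\CC\times U).
\end{equation}
By Lemma \ref{push}, the open disk
$$W=D(\tfrac32)\cup\{r_1<3,\ |\theta_1|<2\eps\}\cup\Delta_3$$
is contained in $\Omega\setminus O'$.

\medskip
{\bf 4. An isotopy of the $z$-plane.}
\medskip

We construct a Hamiltonian isotopy $\sigma_s$, $0\le s\le2$, supported in $D(3+2\eps)\setminus O'$, such that
\begin{enumerate}
\item[(i)] $\sigma_s(\overline D(1))\subset W$ for all $s$, and $\sigma_2(\overline D(1))\subset\Delta_3$;
\item[(ii)] $\sigma_s^{-1}(C(2))$ misses $P_0$ for $s\le1$ and misses $P_1$ for $s\ge1$.
\end{enumerate}
For $s\le1$ use the flow of $f(r_1)G(\theta_1)$. Here $0\le f\le1$ is supported in $(\frac12,3+2\eps)$ and equals $1$ on $[1-\eps,3+\eps]$, while $G$ is supported in $\{|\theta_1|<2\eps\}$ and has $G'\le2$, with equality near $\{|\theta_1|\le\eps\}$. Since $\dot r_1\le2$, the image of $\overline D(1)$ stays in $W$. The box $P_0$ is fixed, and $P_1$ is translated to a box $P$ on $C(3)$.

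The part of $\sigma_1(\overline D(1))$ outside $P$ has area $1-2\eps\eta$, and is cut off by an arc in the disk $W\setminus P$. The smaller disk $\Delta_3\setminus P$ has area greater than
$$1+\tfrac9{10}\delta_3-2\eps(\eta+\delta_3)>1-2\eps\eta.$$
Hence a Hamiltonian isotopy supported in $W\setminus P$ moves $\sigma_1(\overline D(1))$ into $\Delta_3$. Composing it with $\sigma_1$ defines $\sigma_s$ for $s\ge1$.

\medskip
{\bf 5. Moving $L(1,2)$ past $L(2,2)$.}
\medskip

(a) Move $L(1,3)$ to $T_1$, move $L(3,2)$ to $M$, and move $L(1,2)$ to $C(1)\times\gamma$.

(b) Move the images of $L(1,1)$, $L(1,2)$ and $L(1,4)$ by the product of $C(1)$ with the isotopy \eqref{triple}, pausing halfway to deform $T_1$ to $T_2$. By \eqref{clear} no intersections occur.

(c) The image of $L(1,4)$ is now $C(1)\times\phi_{h_2}(C(4))$. Let $S_s$ be its deformation given by the mirror image of Lemma \ref{switch}, using the boxes $P_0,P_1$ and the function $-h_2$. Put
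$$L_s=\sigma_s^{-1}(C(2))\times C(2),\qquad M_s=(\sigma_s^{-1}\times\mathrm{id})(M).$$
Perform the following five moves in order:
$$S_0\rightsquigarrow S_1,\quad(L_0,M_0)\rightsquigarrow(L_1,M_1),\quad S_1\rightsquigarrow S_2,$$
$$(L_1,M_1)\rightsquigarrow(L_2,M_2),\quad S_2\rightsquigarrow S_3=S_0.$$

We check that the tori stay disjoint. Each $S_s$ lies in $A_1$. It misses $C(1)\times(\alpha^*\cup\gamma^*)$ by Lemma \ref{switch}(2). It misses $T_2$ and all of the $M_{s'}$ by Lemma \ref{switch}(1) together with \eqref{clear}, \eqref{finger} and \eqref{M}.

Next, $S_s$ misses the current position of $L(2,2)$. During the first move this is clear. During the next three, a point of $S_s$ has $w\in C(4)$ unless $z$ lies in one of the boxes allowed by Lemma \ref{switch}(3), and (ii) excludes exactly these. During the last move $z\in\overline D(1)\cup P_1$ by Lemma \ref{switch}(4), and this set misses $\sigma_2^{-1}(C(2))$ by (i) and (ii).

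Finally, $L_s$ and $M_s$ lie in $A_2$, and they miss $O$ because $\sigma_s$ fixes $O'$. They also miss $C(1)\times(\alpha^*\cup\gamma^*)$. For $L_s$ this holds because $r_2>2$ on $\alpha^*\cup\gamma^*$. For $M_s$ it holds because, by \eqref{M} and (i), the set $M_s\cap\{r_1=1\}$ lies over $U$.

(d) Reverse the move (b), and then return $T_1$ to $L(1,3)$. The three tori moving in $\{r_1=1\}$ miss $L_2$, since $C(1)$ misses $\sigma_2^{-1}(C(2))$. They miss $M_2$, since the curves in \eqref{triple} avoid $U$.

(e) The only tori meeting $A_2$ are now $L_2$, $M_2$ and $C(1)\times\gamma$. Apply $\sigma_s\times\mathrm{id}$, $0\le s\le2$, to all three. They become $L(2,2)$, $M$ and $\Lambda\times\gamma$, where $\Lambda=\sigma_2(C(1))\subset\Delta_3$.

\medskip
{\bf 6. Restoring $L(3,2)$.}
\medskip

Apply $\Theta^{-t}$, $0\le t\le1$, to the same three tori. We obtain $L(2,2)$, $C(3)\times\beta$ and a torus $K_0$. If $(z',w')\in K_0$ is the image of $(z,w)\in\Lambda\times\gamma$, then $r_1(z')=r_1(z)-\delta_3\chi(w)$, and $w'$ is within $O(\delta_3)$ of $w$.

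If $r_1(z')=3$ then $\chi(w)<1$. So $w$ lies in a fixed compact set outside $\beta$, and $w'$ is outside $\beta$ too. If $r_1(z')=2$ then $\chi(w)>0$. So $w$ lies in a fixed compact subset of $\{r_2<2,\ \theta_2\ne0\}$, and $w'$ lies in this open set too.

Last, apply to the three tori the flow of $\frac{\kappa}{2\pi}f(r_1)\sin2\pi\theta_2$, where $0\le f\le1$ vanishes near $2$ and equals $1$ near $3$. It preserves $r_1$, changes $r_2$ by at most $\kappa$, fixes $\{r_1=2\}$, and takes $C(3)\times\beta$ to $L(3,2)$. The image $K$ of $K_0$ has the required properties. Throughout this step the tori stay in $A_2\cap\{r_1>2-\eps\}$, and so they miss $O$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{con}]
All values of $\eps$ below are small and less than $(4-a)/2$. The mirror image of Proposition \ref{extract}, with $O=\emptyset$, replaces $L(2,1)$ by an admissible torus $K'$ disjoint from $\cl$. Proposition \ref{extract} with $O=K'$ then replaces $L(1,2)$ by $K$. Both $K$ and $K'$ lie outside $B(a)$, and the only torus left in $B(a)$ is $L(1,1)$.

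Since $K\cup K'$ misses $A_1\cup A_3$, we may again move $L(1,3)$ to the torus $T_1$ of step 1. It lies in $\{r_1>1-\eps,\ r_2>3-\eps\}$, hence outside $B(a)$. The region $\{3-2\eps<r_2<4\}\setminus Q_0$ is connected and has area greater than $1$. So we can move the $w$-circle of $L(1,1)$ into it, staying in $D(4)\setminus Q_0$. By \eqref{clear} this creates no intersections. All ten tori now lie outside $B(a)$, and the inverse of the resulting Hamiltonian diffeomorphism of $B(R)$ restricts to the desired embedding.
\end{proof}

\section{Obstructions}

\subsection{Equators avoiding a disk}

We first need an inequality in dimension two. Let $S$ be a round sphere of area $4$ with height function $y:S\to[0,4]$. Let $C=\{y=2\}$ be the equator and $V=\{y\le1\}$ the cap of area $1$.

Let $\cg$ be the group of time dependent Hamiltonians on $S$ under the usual composition. Two Hamiltonians are identified if their flows are homotopic with fixed ends and their integrals over $[0,1]\times S$ agree. Let $\cg_V$ be the subgroup represented by Hamiltonians which are affine functions of $y$ on $V$. Their flows rotate $V$.

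We use the Floer homology of $C$ over $\ZZ_2$, where the action of a capped chord is $\int H\,dt$ plus the area of the capping. It has rank one in each degree. It is generated by $[C]$ in degree $1$, by $[pt]$ in degree $0$, and by their images under powers of the recapping operator $q$, which lowers both degree and action by $2$. Let $c_+,c_-:\cg\to\RR$ be the spectral invariants of $[C]$ and $[pt]$. By Leclercq and Zapolsky \cite{lz},
\begin{equation}\label{spec}
\begin{gathered}
c_+(gh)\le c_+(g)+c_+(h),\qquad c_-(g)=-c_+(g^{-1}),\\
\int_0^1\min_CH_t\,dt\le c_\pm(H)\le\int_0^1\max_CH_t\,dt.
\end{gathered}
\end{equation}
It follows that $\zeta(g)=\lim c_+(g^n)/n$ is invariant under conjugation, and that $c_-\le\zeta\le c_+$. This is the Lagrangian version of the quasimorphism of Entov and Polterovich \cite{ep}. Kislev and Shelukhin \cite{ks} proved that $c_+-c_-$ is bounded on $\cg$. We need the following precise bound on $\cg_V$.

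\begin{lemma}\label{norm}
If $g\in\cg_V$ then $c_+(g)-c_-(g)\le1$.
\end{lemma}

\begin{proof}
By \eqref{spec}, composing $g$ with an affine function of $y$ changes $c_+$ and $c_-$ by the same amount. So we may assume that $g$ is represented by an $H$ vanishing on $V$, and by continuity that its chords are nondegenerate. Use complex structures which are standard on $V$. A Floer strip $v$ is then holomorphic over $V$, with some degree $n(v)\ge0$, and its energy is at least $n(v)$.

Count strips with weights $\tau^{n(v)}$ to define an operator $\partial_\tau$. Since $n$ is additive, and disk bubbles on the two boundary components cancel, we have $\partial_\tau^2=0$. Differentiating at $\tau=1$ shows that $\partial'$, which counts strips with weight $n(v)$, is a chain map. It lowers action by at least $1$.

Continuation maps for homotopies vanishing on $V$ can be weighted in the same way, so the map induced by $\partial'$ on homology does not depend on $H$. To compute it, let $H$ be small with one maximum $x_1$ and one minimum $x_0$ on $C$. There are two strips from $x_0$ to $qx_1$, close to the two hemispheres, and exactly one covers $V$. Hence $\partial'[pt]=q[C]$, and so $c_+(g)-2\le c_-(g)-1$.
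\end{proof}

\begin{proposition}\label{quasi}
Let $g,h\in\cg_V$.
\begin{enumerate}
\item $\zeta(gh)\ge\zeta(g)+\zeta(h)-1$.
\item If $k\in\cg$ is represented by a Hamiltonian $K$ with $m=\int_0^1\min_SK_t\,dt>0$, then $\zeta(kg)>\zeta(g)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The element $(gh)^n$ is the product of $g^n$ and $n$ conjugates of $h$ in $\cg_V$. The function $c_-$ is superadditive, and $c_-\ge\zeta-1$ on $\cg_V$ by Lemma \ref{norm}. Therefore
$$n\zeta(gh)\ge c_-((gh)^n)\ge n\zeta(g)-1+n(\zeta(h)-1),$$
and (1) follows as $n\to\infty$. Similarly $(kg)^n$ is the product of $n$ conjugates of $k$ with $g^n$. So \eqref{spec} gives $c_+((kg)^n)\ge c_+(g^n)+nm$, which implies (2).
\end{proof}

\subsection{Balls avoiding three or more Lagrangians}

All of our upper bounds come from the next statement.

\begin{proposition}\label{ob}
Let $N\in\{7,8\}$. The image of any symplectic embedding $\overline{B(N-3)}\to B(N)$ meets one of the tori $L(k,l)$ with $k,l\ge2$ and $k+l\le N-2$.
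\end{proposition}

There are three such tori when $N=7$, and six when $N=8$. The proposition gives $c(7)\le4$ and $c(8)\le5$. The tori $L(2n,2n)$, $L(2n,3n)$ and $L(3n,2n)$ belong to $\cl$, so rescaling also gives $c(7n)\le4n$. As $c$ is nondecreasing, Theorems \ref{main} and \ref{large} follow from these bounds and Proposition \ref{con}.

\subsubsection{Outline.}

Suppose that an embedded closed ball avoids these tori, and call them $L_i$. Compactify $B(N)$ to $\CC P^2$, and blow up the ball to obtain $(X,\omega)$. The class $H$ of a line has area $N$, the exceptional sphere $E$ has area $N-3$, and $F=H-E$ has area $3$. All relative classes have integer areas and even Maslov indices. The group $H_2(\CC P^2,L_i)$ has a basis dual to the three coordinate lines, consisting of disks of areas $k$, $l$ and $N-k-l$. Each of these areas is at least $2$.

We will fiber $X$ by spheres in the class $F$ so that the $L_i$ project to disjoint circles in the base. Each disk bounded by one of the circles receives an integer, namely the area of a section over it. Proposition \ref{quasi} then yields inequalities which these integers cannot satisfy.

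\subsubsection{Neck stretching and a fibration.}

For a tame almost complex structure making $E$ holomorphic, $X$ is foliated by holomorphic spheres in the class $F$, see \cite{mcd}. Stretch the neck along flat unit cotangent bundles of the $L_i$, as in \cite{dgi}. We take the limiting structure $J$ to be standard near $E$ and the tori, and generic elsewhere. By \cite{behwz} the leaves converge to holomorphic buildings. A limit is \emph{broken} if its top level, in $X\setminus\bigcup L_i$, contains a punctured curve.

\begin{lemma}\label{broken}
The top level of a broken leaf consists of two planes of Maslov index $2$, asymptotic to the two orientations of a simple geodesic. One has area $2$ and misses $E$. The other has area $1$ and meets $E$ once.
\end{lemma}

\begin{proof}
No component covers $E$, since $E$ has area greater than $3$. So exactly one top level curve meets $E$. There are no nodes, for one side of a node would represent a multiple of $H$ with area between $0$ and $3$. Flat tori have no contractible closed geodesics, so a broken leaf contains at least two top level planes. By genericity these have Maslov index at least $2$.

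By area there are at most three top level curves. If there are three, each has area $1$ and is simple. The third is then a plane, or a cylinder of nonnegative Maslov index. The Maslov indices sum to $4$. So in every case there are exactly two planes, both simple and of Maslov index $2$, and at most one cylinder, of Maslov index $0$.

These curves move in families of dimension at most $1$. Hence the limit leaf $F'$ through a generic point is unbroken. As $F\cdot F=0$, it is disjoint from all broken leaves.

Let $P$ be a plane in a broken leaf which misses $E$ and is asymptotic to $L_i$. Suppose it covers its geodesic $d$ times. Then $[P]=dA+mH$ for some $A\in H_2(X,L_i)$ and $m\in\ZZ$. From $F'\cdot P=0$ and $F'\cdot H=1$ we see that $d$ divides $m$, and hence divides $[P]$. The Maslov index is $2$, so $d=1$. Being a simple limit of embedded curves, $P$ is embedded.

Suppose that $P$ has area $1$, and regard it as a plane in $\CC P^2\setminus L_i$. Choose a path of tame structures $J_t$ on this manifold, all equal to $J$ near $L_i$, such that $P$ is $J_0$-holomorphic and the coordinate lines are $J_1$-holomorphic. Embedded planes of index $1$ are automatically regular \cite{wendl}. Planes of area $1$ cannot break, as this is the least positive area, and their limits are again embedded. So $P$ deforms to a $J_1$-holomorphic plane. This meets the coordinate lines nonnegatively, and therefore has area at least $2$, a contradiction.

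Thus $P$ has area $2$, the other plane has area $1$, and there is no top level cylinder. The planes are joined by a cylinder in the lower levels, whose ends lie on the same geodesic by the classification of such cylinders in \cite{dgi}.
\end{proof}

We now apply the smoothing procedure of \cite[Theorem D and Proposition 5.16]{dgi}. See \cite[Section 3]{hk} for more than one torus, and \cite{boustany} for blow ups. When all broken leaves are pairs of planes as above, it produces a smooth fibration $\pi:X\to S^2$ by symplectic spheres, with $E$ as a section, in which the $L_i$ are circle bundles over disjoint embedded circles $\Gamma_i$. In those references monotonicity ensures that broken leaves have this form, as explained in the remark after Theorem D in \cite{dgi}. Here Lemma \ref{broken} does so. Each fiber over $\Gamma_i$ is cut by $L_i$ into two disks of Maslov index $2$. One misses $E$ and has class $B$ of area $2$. The other meets $E$ and has class $B'$ of area $1$.

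Near $E$ the fibers are holomorphic and transverse to $E$. After a local deformation they agree with the normal disks of a standard neighborhood, in which $\omega=d((N-3+\rho)\alpha)$. Here $\alpha$ is a connection form and $\rho$ is the area coordinate on the disks. Define $\omega'$ by replacing this with $d((N-4+y(\rho))\alpha)$, where $y'>0$, $y(0)=0$, and $y=\rho+1$ near the boundary of the neighborhood.

The form $\omega'$ is symplectic, has the same horizontal distribution as $\omega$, and satisfies $\omega'(A)=\omega(A)+A\cdot E$ for $A\in H_2(X,L_i)$. For $\omega'$ the fibers have area $4$, and the $L_i$ meet them in equators. Parallel transport acts by rotations on the caps $\{y\le1\}$.

\subsubsection{Areas of sections.}

Let $D\subset S^2$ be a closed disk bounded by some $\Gamma_i$. Classes of sections over $D$ with boundary on $L_i$ differ by integer combinations of $B$ and $B'$. So exactly one of them, denoted $A_D$, has Maslov index $2$ and $A_D\cdot E=0$. Define
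$$u(D)=\omega(A_D)=\omega'(A_D)\in\ZZ.$$

\begin{lemma}\label{range}
$2\le u(D)\le N-4$.
\end{lemma}

\begin{proof}
Let $D'$ be the complementary disk. For some $j$ the class $A_D+A_{D'}+jB$ is closed, and its intersections with $E$ and $F$ show that it equals $H$. Comparing Maslov indices gives $j=1$. Hence $u(D)+u(D')=N-2$, and it suffices to prove the lower bound.

Take a generic almost complex structure, tamed by both $\omega$ and $\omega'$, for which $\pi$ and $E$ are holomorphic. For $\omega'$, the holomorphic sections over $D$ of Maslov index $2$ define the relative Seidel element of the equator, which is invertible \cite{hll}. It has degree $1$, so it equals $[C]$. That is, an odd number of these sections pass through a generic point of $L_i$.

Their classes are $A_D+j(B'-B)$, where $j\ge0$ is the intersection number with $E$, and their $\omega$-areas are $u(D)-j>0$. So $u(D)\ge1$. Suppose that $u(D)=1$. Then only $j=0$ occurs. Every holomorphic disk in the class $A_D$ is a section over $D$, so the number of such disks through a generic point is odd.

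Disks of area $1$ are simple and cannot bubble, so this parity does not depend on the $\omega$-tame almost complex structure. We may therefore use one obtained by blowing up the center of the ball, starting from a structure on $\CC P^2$ which is standard on the ball, see \cite{mp}. Holomorphic disks of area $1$ in $\CC P^2$ miss the center by the monotonicity inequality. So the count in $\CC P^2$ is odd too, and there it is again independent of the structure. But the standard complex structure admits no disk of area less than $2$ with boundary on $L_i$. This contradiction gives $u(D)\ge2$.
\end{proof}

\subsubsection{Holonomy.}

\begin{lemma}\label{hol}
Let $D_0,\dots,D_n$ be closed disks, each bounded by one of the $\Gamma_i$, where $n\ge1$. If $D_1,\dots,D_n$ are disjoint and lie in the interior of $D_0$, then
$$u(D_0)>u(D_1)+\dots+u(D_n)-(n-1).$$
\end{lemma}

\begin{proof}
Identify one fiber, with the form $\omega'$, with the sphere $(S,\omega_S)$, so that the cap $\{y\le1\}$ and its rotations correspond to $V$ and its rotations. Trivialize $\pi$ over $D_0$ by radial parallel transport. Then $\omega'=\omega_S+d\lambda$, where $\lambda$ is a $1$-form on $D_0$ whose values are functions on $S$, affine in $y$ on $V$. Parallel transport along a loop $\ell$ is generated by $\lambda(\dot\ell)$, and so defines an element $g_\ell\in\cg_V$. Moving the base point along a tail changes $g_\ell$ by a conjugation.

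We claim that $\zeta(g_{\partial D_j})=u(D_j)$. The torus over $\partial D_j$ is Lagrangian, hence invariant under parallel transport. So $g_{\partial D_j}$ preserves an equator, which after conjugation in $\cg$ is $C$. Its chords then form a Morse--Bott circle. Their cappings correspond to classes of sections over $D_j$, and the action is the $\omega'$-area. The generators of degrees $0$ and $1$ correspond to vertical Maslov index $0$, that is, to total Maslov index $2$. All such classes have $\omega'$-area $u(D_j)$. Hence $c_-=c_+=u(D_j)$ for the conjugated element, proving the claim.

Join $\partial D_1,\dots,\partial D_n$ to a point of $\partial D_0$ by tails which meet only at that point. Let $\ell_0$ be the concatenation of the resulting loops in their cyclic order. There is a homotopy $\ell_s$ of based loops from $\ell_0$ to $\partial D_0$ which sweeps out the remaining region with positive orientation. By the curvature formula for a Hamiltonian connection, $g_{\partial D_0}=kg_{\ell_0}$, where $k$ is generated by
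$$K_s=\int_0^1\omega'\big((\partial_s\ell)^\sharp,(\partial_t\ell)^\sharp\big)\,dt.$$
Here $\sharp$ denotes the horizontal lift, and the integrand is transported along $\ell_s$ to the base fiber. As $\omega'$ is positive on the horizontal distribution, $\int_0^1\min K_s\,ds>0$. Proposition \ref{quasi} now gives
$$\zeta(g_{\partial D_0})>\zeta(g_{\ell_0})\ge\sum_{j=1}^n\zeta(g_{\partial D_j})-(n-1).$$
\end{proof}

\subsubsection{Counting argument.}

Form the tree whose vertices are the components of $S^2\setminus\bigcup\Gamma_i$ and whose edges are the circles. It has three edges if $N=7$ and six if $N=8$. A tree with three edges is a path or has three leaves. A tree with six edges and at most three leaves contains a path of four edges. So in both cases there is a path of $N-4$ edges, or there are at least $N-4$ leaves.

A path of $N-4$ edges gives $N-4$ nested disks. By Lemma \ref{hol} their values of $u$ are distinct. But Lemma \ref{range} allows only $N-5$ values.

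Otherwise there are $N-4$ disjoint disks bounded by the circles. Let $D_0$ be the closure of the complement of one of them, and let $D_1,\dots,D_{N-5}$ be the others. Lemmas \ref{range} and \ref{hol} give
$$N-4\ge u(D_0)>2(N-5)-(N-6)=N-4.$$
Both alternatives are impossible, and Proposition \ref{ob} follows. \qed

\begin{thebibliography}{99}

\bibitem{biran} P. Biran, Lagrangian barriers and symplectic embeddings, \emph{Geom. Funct. Anal.} 11 (2001), 407--464.

\bibitem{behwz} F. Bourgeois, Y. Eliashberg, H. Hofer, K. Wysocki and E. Zehnder, Compactness results in symplectic field theory, \emph{Geom. Topol.} 7 (2003), 799--888.

\bibitem{boustany} K. Boustany, Packing integral tori in del Pezzo surfaces, arXiv:2308.09334.

\bibitem{dgi} G. Dimitroglou Rizell, E. Goodman and A. Ivrii, Lagrangian isotopy of tori in $S^2\times S^2$ and $\CC P^2$, \emph{Geom. Funct. Anal.} 26 (2016), 1297--1358.

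\bibitem{entov} M. Entov, K-area, Hofer metric and geometry of conjugacy classes in Lie groups, \emph{Invent. Math.} 146 (2001), 93--141.

\bibitem{ep} M. Entov and L. Polterovich, Calabi quasimorphism and quantum homology, \emph{Int. Math. Res. Not.} (2003), 1635--1676.

\bibitem{hind} R. Hind, On the Gromov width of complements of Lagrangian tori, arXiv:2405.03866.

\bibitem{hk} R. Hind and E. Kerman, Packing Lagrangian tori, \emph{Geom. Topol.} 28 (2024), 2207--2257.

\bibitem{hk2} R. Hind and E. Kerman, New constraints on Lagrangian embeddings, and the shape invariant, arXiv:2602.10291.

\bibitem{hll} S. Hu, F. Lalonde and R. Leclercq, Homological Lagrangian monodromy, \emph{Geom. Topol.} 15 (2011), 1617--1650.

\bibitem{ks} A. Kislev and E. Shelukhin, Bounds on spectral norms and barcodes, \emph{Geom. Topol.} 25 (2021), 3257--3350.

\bibitem{lms} L. Lazzarini, J.-P. Marco and D. Sauzin, Measure and capacity of wandering domains in Gevrey near-integrable exact symplectic systems, \emph{Mem. Amer. Math. Soc.} 257 (2019).

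\bibitem{lz} R. Leclercq and F. Zapolsky, Spectral invariants for monotone Lagrangians, \emph{J. Topol. Anal.} 10 (2018), 627--700.

\bibitem{mcd} D. McDuff, The structure of rational and ruled symplectic $4$-manifolds, \emph{J. Amer. Math. Soc.} 3 (1990), 679--712.

\bibitem{mp} D. McDuff and L. Polterovich, Symplectic packings and algebraic geometry, \emph{Invent. Math.} 115 (1994), 405--429.

\bibitem{ps} L. Polterovich and E. Shelukhin, Lagrangian configurations and Hamiltonian maps, \emph{Compos. Math.} 159 (2023), 2483--2520.

\bibitem{wendl} C. Wendl, Automatic transversality and orbifolds of punctured holomorphic curves in dimension four, \emph{Comment. Math. Helv.} 85 (2010), 347--407.

\end{thebibliography}

\end{document}
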